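# Rokhlin dimension one for $\mathcal Z$-stable actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Rokhlin dimension of an equivariantly $\mathcal Z$-stable action on an arbitrary separable C\*-algebra is $0$, $1$ or $\infty$. For amenable actions of exact residually finite groups, we characterize finiteness by a freeness condition on individual group elements. On simple nuclear algebras, unital or not, this condition is strong outerness. This extends the main theorem of Gardella and Hirshberg and replaces their bound $2$ by the optimal bound $1$.

## 1. Introduction

### Previous results

Let $\alpha$ be an action of a countable amenable group $G$ on a separable, simple, unital, nuclear, $\mathcal Z$-stable algebra $A$ with traces. Gardella and Hirshberg [GH, Theorem A] proved that $\alpha$ is strongly outer if and only if $\alpha\otimes\mathrm{id}_{\mathcal Z}$ has the weak tracial Rokhlin property. For residually finite $G$, this is also equivalent to $\dim_{\rm Rok}(\alpha\otimes\mathrm{id}_{\mathcal Z})\le2$. They assumed that $T(A)$ is a Bauer simplex and that the action on its boundary has finite orbits and Hausdorff orbit space.

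The best related results known to me are the following.

* Gardella, Hirshberg and Vaccaro [GHV] allow any trace simplex, provided the orbits have uniformly bounded size. Their bound is still $2$. Hirshberg and Phillips [HP] asked, for finite groups, whether the value $2$ occurs.
* The bound $1$ holds for outer actions of residually finite amenable groups on Kirchberg algebras [Sz1], and for the permutation action on $\mathcal Z^{\otimes n}$ [SWZ].
* In the unital simple nuclear $\mathcal Z$-stable setting, $\alpha$ is always cocycle conjugate to $\alpha\otimes\mathrm{id}_{\mathcal Z}$. This was proved by OpenAI [OAI] for amenable groups in the stably finite case, and by Gardella [G1] for amenable actions.
* In the same setting, for stably finite algebras and groups with the Haagerup property, Gardella's classification paper [G2] shows that strongly outer amenable actions absorb the Bernoulli shift on $\mathcal Z$. Combined with [GHV], this removes the tracial hypotheses from [GH]. Combined with [SWZ], it gives the bound $1$ at least for finite groups.

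All these results concern simple nuclear algebras. Theorems A and B below require neither simplicity nor nuclearity.

### Definitions

For a nonzero separable C\*-algebra $A$, let
$$F=F(A)=(A_\infty\cap A')/(A_\infty\cap A^\perp)$$
be Kirchberg's unital central sequence algebra. An action $\alpha$ on $A$ induces an action on $F$, also denoted by $\alpha$, with fixed point algebra $F^G$. We call $\alpha$ *$\mathcal Z$-stable* if it is cocycle conjugate to $\alpha\otimes\mathrm{id}_{\mathcal Z}$. Every action of the form $\alpha\otimes\mathrm{id}_{\mathcal Z}$ has this property.

"Order zero" always means completely positive, contractive and of order zero. For a separable unital $G$-algebra $D$, write $\dim(\alpha;D)\le d$ if there are equivariant order zero maps $\varphi_0,\dots,\varphi_d:D\to F$ with $\sum_j\varphi_j(1)=1$.

The *Rokhlin dimension* (without commuting towers) is $\sup_H\dim(\alpha;C(G/H))$; see [SWZ, Sz2]. For a residually finite group, $H$ ranges over the finite index subgroups. For a compact group $H$ is trivial, and for a flow $H$ ranges over the lattices in $\mathbb R$.

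For discrete $G$, a *$g$-marker* is a positive element $f\in F$ with $f\alpha_g(f)=0$. We call $\alpha$ **centrally free** if, for each $g\ne1$, the $g$-markers generate $F$ as an ideal. For example, a partition of unity shows that every free action on a compact metrizable space is centrally free.

An action on a simple algebra is *strongly outer* if, for each $g\neq1$, the automorphism $\alpha_g$ is outer and remains outer on $\pi_\tau(A)''$ for every nonzero $\alpha_g$-invariant trace $\tau$. Traces are densely finite and lower semicontinuous. For unital algebras with traces this is the definition in [GH].

Amenability of actions is meant in the sense of [AD]. Amenable groups are exact, and all their actions are amenable.

### New results

**Theorem A.** *Let $\alpha$ be a $\mathcal Z$-stable action of a second countable locally compact group $G$ on a separable C\*-algebra, and let $D$ be a separable unital $G$-algebra. Suppose there are finitely many equivariant order zero maps $\varphi_i:D\to F$ such that $\sum_i\varphi_i(1)$ is full in $F^G$. Then $\dim(\alpha;D)\le1$.*

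*In particular, $\dim_{\rm Rok}(\alpha)\in\{0,1,\infty\}$ for residually finite groups, compact groups and flows.*

**Theorem B.** *Let $\alpha$ be a $\mathcal Z$-stable action of a countable exact group $G$ on a separable C\*-algebra. The following are equivalent.*

1. *$\alpha$ is amenable and centrally free.*
2. *$\dim(\alpha;C(X))\le1$ for every nonempty compact metrizable $G$-space $X$.*

*If $G$ is residually finite and $\alpha$ is amenable, they are also equivalent to each of the following.*

3. *$\dim_{\rm Rok}(\alpha)\le1$.*
4. *$\dim_{\rm Rok}(\alpha)<\infty$.*
5. *The restriction of $\alpha$ to each cyclic subgroup has finite Rokhlin dimension.*

**Theorem C.** *An action $\alpha$ of a countable group $G$ on a separable simple nuclear C\*-algebra $A$ is strongly outer if and only if $\alpha\otimes\mathrm{id}_{\mathcal Z}$ is centrally free. Moreover:*

1. *If $G$ is exact and residually finite and $\alpha$ is amenable, then*
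$$\alpha\text{ is strongly outer}\iff\dim_{\rm Rok}(\alpha\otimes\mathrm{id}_{\mathcal Z})<\infty\iff\dim_{\rm Rok}(\alpha\otimes\mathrm{id}_{\mathcal Z})\le1.$$
2. *If $G$ is amenable and $A$ is unital with $T(A)\neq\emptyset$, then $\alpha$ is strongly outer if and only if $\alpha\otimes\mathrm{id}_{\mathcal Z}$ has the weak tracial Rokhlin property of [GHV, Definition 2.9].*

For unital $A$, exactness in (1) is automatic [BEW, Section 6]. If $A$ is also $\mathcal Z$-stable, [OAI, G1] allow one to replace $\alpha\otimes\mathrm{id}_{\mathcal Z}$ by $\alpha$ in (1) and (2).

The bound $1$ is optimal. The Bernoulli shift of a nontrivial residually finite amenable group on $\mathcal Z$ is strongly outer, while dimension $0$ would require nontrivial projections. Nor can $\mathcal Z$-stability be omitted from Theorem A: the antipodal action on $C(S^n)$ has Rokhlin dimension $n$ by the Borsuk–Ulam theorem.

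To my knowledge, Theorems A and B are new. Theorem C goes beyond the results above by covering all nonunital stably finite algebras, including trace-scaling actions, and groups without the Haagerup property, such as $SL_3(\mathbb Z)$. Part (2) also follows from [G2, GHV], and the unital Haagerup case of part (1) overlaps with the consequences of [G2] noted above. Our proofs do not use [OAI, G1, G2].

**Sources of ideas.** Combining two maps with units $k$ and $1-k$ comes from [SWW, BBSTWW]. The use of commuting copies in $F$ goes back to Kirchberg [Ki]. Lemma 4.3 adapts the random labelling argument of Abért and Weiss [AW]. Averaging over orthogonal translates follows Matui and Sato [MS2]. The convexity argument in Section 5 follows Ozawa [Oz2].

## 2. Preliminaries

Actions on auxiliary algebras are denoted by $\gamma$. The group acts trivially on matrix algebras and on $\mathcal Z$. Tensor products are maximal, and $x_n$ denotes the copy of $x\in C$ in the $n$th factor of $C^{\otimes N}$. We write $[a]$ for a Cuntz class and $d_q(a)=\lim_nq(a^{1/n})$. Quasitraces are normalized $2$-quasitraces.

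We use the functional calculus and tensor products of order zero maps [WZ], both of which preserve equivariance. We also use the following results.

**(Q1)** (Rørdam's lemma.) If $a\precsim b$ and $\varepsilon>0$, there is $r$ with $r^*r=(a-\varepsilon)_+$ and $rr^*\in\operatorname{her}(b)$.

**(Q2)** Let $E$ be unital and $\mathcal Z$-stable, and let $a,b\in E_+$ with $b$ full. If there is $\delta>0$ such that $d_q(a)+\delta\le d_q(b)$ for every quasitrace $q$, then $a\precsim b$. See [R, Theorem 4.5] and [ERS, Proposition 6.2].

**(Q3)** Quasitraces on unital exact C\*-algebras are traces [Ha].

**(Q4)** Let $a,b\in\mathcal Z$ be positive contractions. Suppose that $(a-t-\delta)_+\precsim(b-t)_+$ and $(b-t-\delta)_+\precsim(a-t)_+$ for all $t\ge0$. Then their unitary orbits are at distance at most $8\delta$. This is [CE], since $\mathcal Z$ has stable rank one.

Call a separable unital $G$-algebra *admissible* if it has a unital equivariant homomorphism into $F$. If $\alpha$ is $\mathcal Z$-stable, then $\mathcal Z\cong\mathcal Z^{\otimes\infty}$ is admissible. We use two standard reindexing principles [Ki, Sz2].

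**(R1)** Finite tensor products of admissible algebras are admissible.

**(R2)** A countable system of norm relations for contractions in $F$, possibly involving the action, has a solution if every finite subsystem has arbitrarily good approximate solutions. In particular, $\dim(\alpha;D)\le1$ if there are equivariant order zero maps $\psi_0,\psi_1:D\to F$ with $\|\psi_0(1)+\psi_1(1)-1\|$ arbitrarily small.

For nondiscrete $G$ we need only (R1) and the last sentence of (R2). Reindexing then requires equivariance to hold uniformly on compact sets, which is automatic for the following reason. Lift an equivariant bounded linear map continuously to representing sequences $(\pi_n(x))$, using the Bartle–Graves theorem. For $a\in A$, the continuous functions
$$g\longmapsto\alpha_g(\pi_n(x)a)-\pi_n(\gamma_gx)\alpha_g(a)$$
tend pointwise to zero, and their second terms are equicontinuous. By Baire's theorem, the first terms eventually have arbitrarily small oscillation on some nonempty open set. They are orbit maps of an isometric action, so they are equicontinuous everywhere. The convergence is therefore uniform on compact sets.

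In Sections 4 and 5, $G$ is countable and we define $F$ using an ultrapower $A_\omega$. This changes none of our notions, because every separable invariant unital subalgebra of either version of $F$ maps unitally and equivariantly into the other. Then (R2) is Kirchberg's $\varepsilon$-test, which also permits conditions on traces of representing sequences.

## 3. Dimension reduction

**Lemma 3.1.** *Let $C$ be unital, and let $x,y\in C_+$ satisfy $\|x\|\le1$, $xy=0$ and $1=\sum_{i=1}^Lc_i^*yc_i$. Then $N[x_1\cdots x_N]\le L[1]$ in $C^{\otimes N}$.*

*Proof.* The elements $y'_n=x_1\cdots x_{n-1}y_n$ are pairwise orthogonal. Applying the identity for $1$ in the $n$th factor gives
$$[x_1\cdots x_N]\le[x_1\cdots x_{n-1}]\le L[y'_n].$$
Sum over $n$. ∎

Let $\kappa=\operatorname{diag}(1/m,2/m,\dots,1)\in M_m$, and let $(e_{ij})_{i,j=0}^m$ be the matrix units of $M_{m+1}$.

**Lemma 3.2.** *Put $a(t)=(1-te_{00})\otimes\kappa$ for $t\in[0,1]$. There is a continuous path of unitaries $u(t)\in M_{m+1}\otimes M_m$ with $u(0)=1$ and*
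$$\|u(t)a(t)u(t)^*-1\otimes\kappa\|\le2/m.$$

*Proof.* Let $\Lambda(t)$ be the diagonal matrix listing the entries of $a(t)$ in increasing order. These entries are $m$ copies of each $j/m$ for $1\le j\le m$, together with $m$ further numbers in $[0,1]$. For $0\le j\le m$, the entries of $\Lambda(t)$ in positions $jm+1,\dots,(j+1)m$ therefore lie in $[j/m,(j+1)/m]$. Hence $\|\Lambda(t)-\Lambda(0)\|\le1/m$.

The entries of $a(t)$ are affine in $t$. So there are $0=t_0<\dots<t_l=1$ and permutation matrices $P_i$ with $P_ia(t)P_i^*=\Lambda(t)$ on $[t_{i-1},t_i]$. The unitaries conjugating $a(t_i)$ to $\Lambda(t_i)$ form a coset of the unitary group of the commutant of $a(t_i)$, and this coset is path connected.

On a short interval about each interior point $t_i$, of radius at most $1/m$, let $v(t)$ run from $P_i$ to $P_{i+1}$ within this coset. Elsewhere let $v(t)$ be the appropriate $P_i$. Since $a$ is $1$-Lipschitz,
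$$\|v(t)a(t)v(t)^*-\Lambda(0)\|\le2/m.$$
Take $u(t)=P_1^*v(t)$. ∎

**Proposition 3.3.** *Let $\psi:D\to C$ be an equivariant order zero map between unital $G$-algebras, with $h=\psi(1)$ full in $C^G$. For every $m\geq1$ there are $N$ and equivariant order zero maps $\psi^{(0)},\psi^{(1)}:D\to C^{\otimes N}\otimes\mathcal Z$ such that*
$$\|\psi^{(0)}(1)+\psi^{(1)}(1)-1\|\le47/m.$$

*Proof.* **Step 1: make the remainder small.** Choose $c\in(0,1)$ and $L$ such that $y=(h-c)_+$ satisfies $1=\sum_{i=1}^Lc_i^*yc_i$ in $C^G$. Put $N=mL(L+1)$ and $r=N^2$.

For $1\le j\le r$, choose continuous functions $f_j,g_j:[0,1]\to[0,1]$ with
$$f_jg_j=0,\qquad g_j=1\text{ on }[0,(j-1)c/r],\qquad f_j=1\text{ on }[jc/r,1].$$
The functions $w_j=1-f_j-g_j$ are nonnegative and pairwise orthogonal.

Let $\psi_n$ be the $n$th copy of $\psi$, and define
$$\Psi_j=\sum_{n=1}^Ng_j(h_1)\cdots g_j(h_{n-1})\,f_j(\psi_n):D\to C^{\otimes N}.$$
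The summands are equivariant order zero maps with orthogonal ranges. Hence $\Psi=\operatorname{diag}(\Psi_1,\dots,\Psi_r)$ is an equivariant order zero map into $E=C^{\otimes N}\otimes M_r$.

Put $d=1-\Psi(1)$ and $b=y_1\otimes1_r$. Then $db=0$, because $f_j=1$ and $g_j=0$ on $[c,1]$.

Let $x=(\max_jg_j)(h)$, so that $xy=0$. Telescoping gives
$$1-\Psi_j(1)=\prod_{n=1}^Ng_j(h_n)+\sum_{n=1}^Nw_j(h_n)\prod_{l<n}g_j(h_l)\le x_1\cdots x_N+\sum_{n=1}^Nw_j(h_n).$$
We compute in the Cuntz semigroup of $(C^{\otimes N})^G$. Lemma 3.1 and orthogonality of the $w_j$ give
$$[d]\le N^2[x_1\cdots x_N]+N[1]\le N(L+1)[1]\le NL(L+1)[y_1].$$
Therefore $m[d]\le N^2[y_1]=[b]$.

**Step 2: absorb the remainder.** Put $d'=(d-1/m)_+$. Applying (Q1) in $M_m(E^G)$ gives $v_1,\dots,v_m\in E^G$ with $v_i^*v_j=\delta_{ij}d'$ and $v_iv_i^*\in\operatorname{her}(b)$. Set $v_0=(d')^{1/2}$. Since $db=0$, the relation $v_i^*v_j=\delta_{ij}d'$ holds for all $0\le i,j\le m$.

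Thus $te_{ij}\mapsto v_iv_j^*$ defines a homomorphism $C_0((0,1],M_{m+1})\to E^G$ sending $te_{00}$ to $d'$. Unitize it and tensor it with $M_m$. The path $u$ of Lemma 3.2 belongs to the resulting domain because $u(0)=1$. Its image is a unitary $U\in E^G\otimes M_m$ with
$$\|U((1-d')\otimes\kappa)U^*-1\otimes\kappa\|\le2/m.$$
Hence $\Psi'(\cdot)=U(\Psi(\cdot)\otimes\kappa)U^*$ is an equivariant order zero map into $C^{\otimes N}\otimes M_{rm}$, and
$$\|\Psi'(1)-1\otimes\kappa'\|\le3/m,\qquad\kappa'=1_r\otimes\kappa.$$

**Step 3: pass to $\mathcal Z$.** It is standard that there are order zero maps $\rho:M_{rm}\to\mathcal Z$ with $\tau_{\mathcal Z}(\rho(1))$ arbitrarily close to $1$. Put $k=\rho(\kappa')$.

The functional $\tau_{\mathcal Z}\circ\rho$ is tracial, and $k^n=\rho(1)^{n-1}\rho((\kappa')^n)$. So, as $\tau_{\mathcal Z}(\rho(1))\to1$, the distribution of $k$ tends weakly to the uniform measure on $\{1/m,\dots,1\}$. We may therefore choose $\rho$ such that
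$$|d_{\tau_{\mathcal Z}}((z-t)_+)-(1-t)|\le2/m\qquad(z\in\{k,1-k\},\ 0\le t\le1).$$
By (Q2), the elements $k$ and $1-k$ satisfy the hypothesis of (Q4) with $\delta=5/m$. There is thus a unitary $V\in\mathcal Z$ with $\|VkV^*-(1-k)\|\le41/m$.

Take $\psi^{(0)}=(\mathrm{id}\otimes\rho)\circ\Psi'$ and $\psi^{(1)}=\operatorname{Ad}(1\otimes V)\circ\psi^{(0)}$. The total error is at most $(3+3+41)/m$. ∎

**Proof of Theorem A.** Choose an admissible subalgebra $C_0\subseteq F$ containing the ranges of the $\varphi_i$ and finitely many invariant elements witnessing fullness. Choose nonzero pairwise orthogonal positive contractions $z_i\in\mathcal Z$. Then
$$\psi=\sum_i\varphi_i(\cdot)\otimes z_i:D\to C=C_0\otimes\mathcal Z$$
is an equivariant order zero map. Since $\mathcal Z$ is simple, the ideal of $C^G$ generated by $\psi(1)$ contains every $\varphi_i(1)\otimes1$. Thus $\psi(1)$ is full in $C^G$.

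Each $C^{\otimes N}\otimes\mathcal Z$ is admissible by (R1). Proposition 3.3 and (R2) finish the proof. ∎

## 4. Centrally free amenable actions

Until the proof of Theorem B, assume that $G$ is countable and exact, and that $\alpha$ is $\mathcal Z$-stable, amenable and centrally free. We construct a map to which Theorem A applies.

A compact $G$-space $Y$ is *amenable* if, for every finite $S\subseteq G$ and $\delta>0$, there is a finitely supported family $(w_g)_{g\in G}$ in $C(Y)_+$ with
$$\sum_gw_g=1,\qquad\Big\|\sum_g|\gamma_s(w_g)-w_{sg}|\Big\|<\delta\quad(s\in S).\tag{4.1}$$

The next lemma is a norm analogue of the tracial construction of central weights in [G1].

**Lemma 4.1.** *There is an amenable compact metrizable $G$-space $Y$ such that $C(Y)$ is admissible.*

*Proof.* By exactness there is an amenable compact metrizable $G$-space $Y_0$ [Oz1].

By [OS, Theorem 3.2], amenability of $\alpha$ provides finitely supported vectors $\xi_n$ in the unit ball of $\ell^2(G,A)$ with the following properties. For $a\in A$ we have $\|a\xi_n-\xi_na\|\to0$. For $s\in G$ we have $\langle\xi_n,\tilde\alpha_s\xi_n\rangle\to1$ strictly, where $(\tilde\alpha_s\xi)(g)=\alpha_s(\xi(s^{-1}g))$.

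Fix $y_0\in Y_0$. As in [OS], the maps
$$f\longmapsto\sum_gf(gy_0)\,\xi_n(g)^*\xi_n(g)$$
define an equivariant unital completely positive map $\Phi:C(Y_0)\to F$.

By (R1), there are $N$ copies of $\Phi$ with mutually commuting ranges. Their average $\Phi^{(N)}$ satisfies
$$\|[\Phi^{(N)}(f),\Phi^{(N)}(f')]\|\le2\|f\|\|f'\|/N.$$
By (R2), there is an equivariant unital positive map $\Phi':C(Y_0)\to F$ with commuting range. Let $C(Y)$ be the algebra this range generates. Since $|\Phi'(f)|\le\Phi'(|f|)$, the map $\Phi'$ preserves (4.1). ∎

Fix such a $Y$, taking it to be a point if $G$ is amenable.

Let $\Omega=Y\times\mathbb T^G$, with the diagonal action and $(sz)_g=z_{s^{-1}g}$. Let $\lambda$ be Haar measure on $\mathbb T^G$. For finite $K\subseteq G$, regard $\mathcal C_K=C(Y\times\mathbb T^K)$ as a subalgebra of $C(\Omega)$. For $b\in C(\Omega)_+$, put
$$\lambda^+(b)=\sup_{y\in Y}\lambda\{z:b(y,z)>0\},\qquad\lambda^-(b)=\inf_{y\in Y}\lambda\{z:b(y,z)>0\}.$$
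Both quantities are unchanged when $b$ is translated.

**Lemma 4.2.** *Let $X$ be a nonempty compact $G$-space, let $S\subseteq G$ be finite, and let $\varepsilon,\eta>0$. There are a finite set $K$ and an order zero map $\psi:C(X)\to\mathcal C_K$ such that*
$$\|\gamma_s\circ\psi-\psi\circ\gamma_s\|\le\varepsilon\quad(s\in S),\qquad\lambda^+(1-\psi(1))\le\eta.$$

*Proof.* We first recall the exponential clock coupling; see [AS]. Let $(\ell_g)_{g\in G}$ be independent exponential random variables of mean $1$. For a finitely supported probability vector $p$, let $I(p)$ be the almost surely unique maximizer of $p_g/\ell_g$.

If $p_g,p'_g>0$, conditioning on $\ell_g$ gives
$$\mathbb P(I(p)=I(p')=g)=\frac1{\sum_h\max(p_h/p_g,\,p'_h/p'_g)}\ge\frac{\min(p_g,p'_g)}{\sum_h\max(p_h,p'_h)}.$$
Summing over $g$ yields
$$\mathbb P(I(p)\ne I(p'))\le\|p-p'\|_1.\tag{4.2}$$

We may assume that $1\in S=S^{-1}$. Choose an integer $R\ge1/\varepsilon$, and take weights as in (4.1) with $\delta=\eta/(|S||S^R|)$. Let $K_0$ be their support.

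Put $\ell(e^{2\pi it})=-\log t$ for $0<t<1$. Let $O_g\subseteq\Omega$ consist of the points $(y,z)$ such that $z_h\ne1$ for all $h\in K_0$, and $g$ is the unique maximizer of $w_h(y)/\ell(z_h)$ over $h\in K_0$. The sets $O_g$ are open and pairwise disjoint. Put
$$U=\bigcup_g\bigcap_{s\in S}s^{-1}O_{sg}.$$
This open set depends on only finitely many circle coordinates. Apply (4.2) to $p_g=w_g(y)$ and $p'_g=w_{sg}(sy)$ for each $s\in S$. It shows that every section $U_y$ has measure greater than $1-|S|\delta$.

By inner regularity, the tube lemma and compactness of $Y$, some compact subset of $U$ also has all its sections of measure greater than $1-|S|\delta$. Hence there is a continuous function $\chi:\Omega\to[0,1]$, depending on finitely many circle coordinates and vanishing off $U$, with $\lambda^+(1-\chi)\le|S|\delta$.

Define
$$e=\min_{0\le j\le R}\ \min_{g\in S^j}\ \min\big(1,\gamma_g(\chi)+j/R\big).$$
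Then $0\le e\le\chi$, and $\|\gamma_s(e)-e\|\le1/R$ for $s\in S$. Also $e=1$ wherever all $\gamma_g(\chi)$ with $g\in S^R$ equal $1$. Thus $\lambda^+(1-e)\le\eta$.

Fix $x_0\in X$. Define $\psi(f)=f(gx_0)e$ on $O_g$, and $\psi(f)=0$ off $\bigcup_gO_g$. This gives an order zero map into some $\mathcal C_K$, with $\psi(1)=e$.

To check approximate equivariance, fix $s\in S$ and $\zeta\in\Omega$. If $e(\zeta)>0$, then $\zeta\in O_g$ and $s^{-1}\zeta\in O_{s^{-1}g}$ for some $g$. Consequently
$$\big(\gamma_s\psi(f)-\psi(\gamma_sf)\big)(\zeta)=\big(e(s^{-1}\zeta)-e(\zeta)\big)f(s^{-1}gx_0).$$
If $e(\zeta)=0$, then $e(s^{-1}\zeta)\le1/R$. In both cases the difference has modulus at most $\|f\|/R$. ∎

Central freeness allows us to transfer this model to $F$.

**Lemma 4.3.** *Let $K\subseteq G$ be finite and $\theta>0$. There are an admissible $\mathcal Z$-stable algebra $E$, containing $C(Y)$ unitally, centrally and equivariantly, and a homomorphism $\Theta:\mathcal C_K\to E$ extending the identity on $C(Y)$, with the following properties.*

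*(a) If $x\in\mathcal C_{K'}$ and $K'\cup sK'\subseteq K$, then $\Theta(\gamma_sx)=\gamma_s\Theta(x)$.*

*(b) For each quasitrace $q$ on $E$, there is a probability measure $\nu$ on $Y$ such that the measures $q\circ\Theta$ and $\nu\times\lambda$ differ by at most $\theta$ on every Borel subset of $Y\times\mathbb T^K$.*

*(c) If $b\in(\mathcal C_K)_+$ and $\lambda^-(b)>0$, then $\Theta(b)$ is full in $E$.*

*Proof.* For $g\ne1$, finitely many $g$-markers $f^{(j)}$ generate the unit ideal in some admissible subalgebra $C_g\subseteq F$. Take nonzero orthogonal positive elements $z_j\in\mathcal Z$. Then $\sum_jf^{(j)}\otimes z_j$ is full in $C_g\otimes\mathcal Z$ and orthogonal to its $g$-translate.

Tensor these elements over $g\in K^{-1}K\setminus\{1\}$. We obtain an admissible algebra $C$ and a full positive element $a\in C$ whose translates $\gamma_g(a)$, $g\in K$, are pairwise orthogonal.

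Choose $c>0$ and $L$ with $1=\sum_{i=1}^Lc_i^*(a-c)_+c_i$, and put $f=\min(1,a/c)$. Take $N\ge\max(|K|,|K|L/\theta)$ and set
$$E=C(Y)\otimes C^{\otimes N}\otimes\mathcal Z^{\otimes N}.$$
This algebra is admissible by (R1).

Choose a positive contraction $k\in\mathcal Z$ with Lebesgue spectral distribution, and put
$$u_g=\exp\Big(2\pi i\sum_{n=1}^N\gamma_g(f_n)k_n\Big)\qquad(g\in G).$$
We have $\gamma_s(u_g)=u_{sg}$, and the unitaries $u_g$ with $g\in K$ commute. Let $\Theta$ send the coordinate function $z_g$ to $u_g$. This proves (a).

The algebra $C(Y)$ and the elements $\gamma_g(a_n)$, for $g\in K$ and $n\le N$, generate a commutative algebra $C(W)$. The range of $\Theta$ lies in $C(W)\otimes\mathcal Z^{\otimes N}$. Put
$$W_0=\{p\in W:\text{for each }g\in K\text{ there is }n\text{ with }\gamma_g(f_n)(p)=1\}.$$
At a point $p\in W_0$, the exponents defining the $u_g(p)$, $g\in K$, involve disjoint sets of the independent variables $k_n$. Each contains some $k_n$ with coefficient $1$. The joint distribution of $(u_g(p))_{g\in K}$ is therefore Haar measure on $\mathbb T^K$.

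By (Q3), a quasitrace $q$ restricts on $C(W)\otimes\mathcal Z^{\otimes N}$ to the product of a probability measure $\nu'$ on $W$ and the unique trace. Lemma 3.1, applied to $1-f$ and $(a-c)_+$, gives
$$\nu'(W\setminus W_0)\le\sum_{g\in K}d_q\Big(\gamma_g\Big(\prod_{n=1}^N(1-f_n)\Big)\Big)\le\frac{|K|L}N\le\theta.$$
This proves (b), with $\nu$ the image of $\nu'$ on $Y$.

For (c), the element $\Theta(b)$ is nonzero in every fibre over $W_0$. These fibres are simple. So the ideal generated by $\Theta(b)$ contains every function in $C(W)$ that vanishes off $W_0$. One such function is
$$\prod_{g\in K}\gamma_g\big((a_{n(g)}-c)_+\big),$$
where the indices $n(g)$ are distinct. It is a product of full elements from distinct tensor factors, and hence is full in $E$. ∎

**Proposition 4.4.** *For every nonempty compact metrizable $G$-space $X$, there are an equivariant order zero map $\varphi:C(X)\to F$ and $s\in F^G$ such that*
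$$s^*s=1-\varphi(1),\qquad\varphi(1)s=s.$$
*If $G$ is amenable and $A$ is unital with traces, one can also arrange that $\tau\circ\varphi$ is a fixed probability measure for all limit traces $\tau$.*

*Proof.* Fix a finite set $S\ni1$ and $\varepsilon>0$. Take weights as in (4.1) with $\delta=\varepsilon$, supported in a finite set $K_0\ni1$. Put $K_1=SK_0$.

Choose nonzero orthogonal functions $\phi,\phi'\in C(\mathbb T)_+$, and let
$$v(z)=\phi(z_1)\prod_{g\in K_1^{-1}K_1\setminus\{1\}}\phi'(z_g).$$
The translates $\gamma_g(v)$, $g\in K_1$, are pairwise orthogonal. Choose $0<\eta\le\varepsilon$ with $(|K_1|+2)\eta\le\lambda^-(v)$.

Apply Lemma 4.2 to $(K_1,\varepsilon,\eta)$ to obtain $\psi$. Put
$$d=1-\psi(1),\qquad d'=(d-\varepsilon)_+,\qquad b=v\prod_{g\in K_1}\gamma_g^{-1}\big((\varepsilon-d)_+\big).$$
Then $\lambda^+(d)\le\eta$ and $\lambda^-(b)\ge2\eta$. The elements $\gamma_g(b)$, $g\in K_1$, are orthogonal to one another and to $d'$.

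Choose a finite set $K'$ such that $\mathcal C_{K'}$ contains $b$ and the range of $\psi$. Apply Lemma 4.3 with $K=K_1K'$ and $\theta=\eta/3$. The element $\Theta(b)$ is full, and every quasitrace $q$ on $E$ satisfies
$$d_q(\Theta(d))\le4\eta/3,\qquad d_q(\Theta(b))\ge5\eta/3.$$
By (Q2) and (Q1), there is $r\in E$ with $r^*r=\Theta(d')$ and $rr^*\in\operatorname{her}(\Theta(b))$. For $g,h\in K_1$, it follows that
$$\gamma_g(r)^*\gamma_h(r)=\delta_{gh}\Theta(\gamma_gd'),\qquad\Theta(d')\gamma_g(r)=0.$$

Put $s=\sum_{g\in K_0}w_g^{1/2}\gamma_g(r)$. The weights are central, so $s^*s=\sum_gw_g\Theta(\gamma_gd')$. Therefore
$$\|s\|\le1,\qquad\|s^*s-\Theta(d)\|\le2\varepsilon,\qquad\|\Theta(d)s\|\le\varepsilon.$$
For $t\in S$, orthogonality and (4.1) also give
$$\|\gamma_t(s)-s\|^2\le\Big\|\sum_h\big(\gamma_t(w_{t^{-1}h})^{1/2}-w_h^{1/2}\big)^2\Big\|\le\varepsilon.$$
Finally, $\Theta\circ\psi$ is an order zero map that is equivariant up to $\varepsilon$ for the elements of $S$. Map $E$ into $F$ and apply (R2). This proves the first assertion.

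For the second, $Y$ is a point. By Lemma 4.3(b), every tracial state $\tau$ on $F$ satisfies $\|\tau\circ\Theta\circ\psi-\lambda\circ\psi\|\le2\theta\le\varepsilon$. Moreover $\lambda(\psi(1))\ge1-\varepsilon$.

Let $S$ increase to $G$ and $\varepsilon\to0$, and pass to a subsequence along which $\lambda\circ\psi$ converges weak\* to a probability measure $\mu$. In the $\varepsilon$-test, include the conditions
$$\lim_{n\to\omega}\sup_{\tau\in T(A)}|\tau(\varphi(f)_n)-\mu(f)|=0,$$
where $f$ ranges over a countable dense subset of $C(X)$ and $(\varphi(f)_n)_n$ represents $\varphi(f)$. ∎

**Proof of Theorem B.** (1)⇒(2). In Proposition 4.4 we have $1=\varphi(1)+s^*\varphi(1)s$. So $\varphi(1)$ is full in $F^G$, and Theorem A applies.

(2)⇒(1). For $g\ne1$, consider the subshift
$$X=\{x\in\{1,2,3\}^G:x_h\ne x_{hg}\text{ for all }h\}.$$
It is nonempty because lines and cycles are $3$-colourable. The clopen sets $U_i=\{x:x_1=i\}$ partition $X$ and satisfy $gU_i\cap U_i=\emptyset$. Their indicator functions, under the two order zero maps, give six $g$-markers with sum $1$.

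For amenability, apply (2) to an amenable compact metrizable $G$-space. Compose $\varphi_0+\varphi_1$ with the weak limit map $F\to Z(A^{**})$. The result is unital, positive and equivariant, so it carries (4.1) into $Z(A^{**})$. This gives amenability in the sense of [AD].

(2)⇒(3)⇒(4) is immediate. Assume (4), fix $g\neq1$, and choose a finite index normal subgroup $H$ with $g\notin H$. The elements of the Rokhlin towers for $G/H$ are $g$-markers with sum $1$, which proves (1).

The same argument applied to $\langle g\rangle$ proves (5)⇒(1). Finally, (1)⇒(5) follows by applying (1)⇒(3) to each cyclic subgroup. ∎

## 5. Simple nuclear algebras

We now prove Theorem C. Put $B_n=A\otimes\mathcal Z^{\otimes n}$, $B=A\otimes\mathcal Z^{\otimes\infty}$ and $F=F(B)$. Fix $g\ne1$ and write $\beta=\alpha_g\otimes\mathrm{id}$. Let $\operatorname{Ped}(B)$ denote the Pedersen ideal.

The traces on $B$ have the form $\tau\otimes\tau_{\mathcal Z}$, with weak closure $\pi_\tau(A)''\bar\otimes\mathcal R$, where $\mathcal R$ is the hyperfinite $\mathrm{II}_1$ factor.

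An outer automorphism $\vartheta$ of a factor or simple C\*-algebra remains outer after tensoring with the identity. Indeed, a nonzero slice $v$ of an implementing unitary would satisfy $vx=\vartheta(x)v$ for all $x$, and so would be a multiple of a unitary.

### 5.1. Central freeness implies strong outerness

An inner automorphism acts trivially on $F$, so it has no nonzero markers.

Suppose next that $\beta=\operatorname{Ad}u$ on $\pi_\tau(B)''$ for a nonzero invariant trace $\tau$. Let $(f_n)$ be a bounded central sequence. Then $\|[f_n,\xi]\|_2\to0$ for every $\xi\in L^2(\tau)$, since this holds on the dense subspace spanned by products of two elements of $\operatorname{Ped}(B)$.

Fix $0\ne y\in\operatorname{Ped}(B)$. It follows that $\sigma(f)=\lim_\omega\tau(y^*f_ny)$ is a nonzero bounded trace on $F$, and that
$$(\beta(f_n)-f_n)y=u[f_n,u^*y]-[f_n,y]\longrightarrow0\quad\text{in }L^2(\tau).$$
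Every $g$-marker $f$ therefore satisfies
$$\sigma(f^2)=\sigma(f\beta(f))=0.\tag{5.1}$$
So all $g$-markers lie in a proper ideal of $F$.

### 5.2. Strong outerness implies central freeness

If $B$ has no nonzero traces, it is a Kirchberg algebra [R]. Then $F$ is simple [Ki], and outerness provides a nonzero projection $p\in F$ with $p\beta(p)=0$ [Sz1, Section 3]. This settles the traceless case.

Otherwise, fix $0\ne h\in\operatorname{Ped}(B)_+$. The traces with $\tau(h)=1$ form a compact metrizable Choquet simplex $\Delta$, under pointwise convergence on $\operatorname{Ped}(B)$. We use two further results.

**(Q5)** Outer actions of a cyclic group on an injective type II factor with separable predual are determined up to cocycle conjugacy by how they scale the trace [Co, Oc].

**(Q6)** Suppose $z\in F$ is represented by positive contractions $z_n$ with $\lim_\omega\sup_{\tau\in\Delta}\tau(z_n)=0$. Then there is $r\in F$ with $r^*r=z$ and $zr=0$.

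Statement (Q6) is property (SI) for the pair $(z,1-z)$. It holds for all separable simple nuclear $\mathcal Z$-stable algebras, by [MS1] in the unital case and [Sz3] in general.

Let $\mathcal F$ be a finite subset of $\bigcup_n\operatorname{Ped}(B_n)$. For a triple $a=(a_1,a_2,a_3)$ of positive contractions, put
$$P(a)=\sum_{y\in\mathcal F}\Big(|(1-a_1-a_2-a_3)y|^2+\sum_i|a_i\beta(a_i)y|^2+\sum_i|[a_i,y]|^2\Big).$$
For triples in $B$, the function $\tau\mapsto\tau(P(a))$ is continuous and affine on $\Delta$, and is bounded independently of $a$.

If $\beta$ extends to $\pi_\tau(B)''$, then $\tau(P(a))$ is strong\*-continuous on triples in that algebra. By Kaplansky's theorem, its infimum over such triples equals its infimum over triples in $B$.

**Step 1.** *If $x\in\partial_e\Delta$ and $x\circ\beta$ is proportional to $x$, then $\inf_ax(P(a))=0$.*

The algebra $M=\pi_x(B)''$ is an injective type II factor, and $\langle g\rangle$ acts outerly on it. This is automatic if $x$ is scaled nontrivially, and follows from strong outerness otherwise.

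Let $p$ be the order of $g$ if that is finite, and let $p=2$ otherwise. By (Q5), the action on $M$ absorbs the infinite tensor power of the cyclic shift action on $M_p$. Thus $M$ contains strong\*-central sequences of $p$ projections with sum $1$, which $\beta$ asymptotically permutes cyclically.

Group these projections according to a proper $3$-colouring of the cycle $\mathbb Z/p$. The resulting triples satisfy $x(P(a))\to0$.

**Step 2.** *For every $\tau\in\Delta$, we have $\inf_a\tau(P(a))=0$.*

Replace $\tau$ by a convex combination, with all coefficients positive, of the normalized traces $\tau\circ\beta^n$, $n\in\mathbb Z$. The new trace dominates a multiple of the old one, and $\beta$ extends to $M=\pi_\tau(B)''$.

Let $\mu$ be the representing measure of $\tau$ on $X=\partial_e\Delta$. Central decomposition identifies $Z(M)$ with $L^\infty(X,\mu)$, in such a way that
$$\tau(1_Vb)=\int_Vx(b)\,d\mu(x)\qquad(b\in\operatorname{Ped}(B)).$$
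The action of $\beta$ on the centre is induced by its action on the extremal rays of traces. Let $X_0\subseteq X$ be the fixed set of this action, and put $X_1=X\setminus X_0$.

Choose a maximal central projection $p_1\le1_{X_1}$ with $p_1\beta(p_1)=0$. There are no fixed points in the standard Borel space $X_1$, so maximality gives
$$1_{X_1}=p_1\vee\beta(p_1)\vee\beta^{-1}(p_1).$$
Put $p_2=\beta(p_1)$ and $p_3=1_{X_1}-p_1-p_2\le\beta^{-1}(p_1)$. Then $p_i\beta(p_i)=0$ for each $i$.

Fix $\varepsilon>0$ and a norm dense sequence $(b^{(j)})$ of triples in $B$. By Step 1, there is a Borel partition $X_0=\bigsqcup_jV_j$ with $x(P(b^{(j)}))<\varepsilon$ for $x\in V_j$. Each $1_{V_j}$ is central and $\beta$-invariant. The triple in $M$ given by
$$a_i=p_i+\sum_j1_{V_j}b_i^{(j)}$$
therefore satisfies
$$\tau(P(a))=\sum_j\int_{V_j}x(P(b^{(j)}))\,d\mu(x)\le\varepsilon.$$

**Step 3.** *We have $\inf_a\sup_{\tau\in\Delta}\tau(P(a))=0$.*

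Fix $\varepsilon>0$. By Step 2 and Hahn–Banach separation, there are finitely many triples $b^{(j)}$ and positive numbers $t_j$ with sum $1$ such that
$$\sup_{\tau\in\Delta}\sum_jt_j\,\tau(P(b^{(j)}))<\varepsilon.$$
After a small perturbation, these triples and $\mathcal F$ lie in one $B_n$. Let $k$ be a positive contraction with Lebesgue distribution in the next copy of $\mathcal Z$.

Partition $[0,1]$ into intervals of lengths $t_j$. Choose continuous functions $c_j:[0,1]\to[0,1]$ supported inside these intervals and equal to $1$ on all but a small part of them. Put $a_i=\sum_jb_i^{(j)}\otimes c_j(k)$. Since $k$ is invariant and commutes with $B_n$,
$$\tau(P(a))=\int_0^1\tau\Big(P\Big(\sum_jc_j(t)b^{(j)}\Big)\Big)\,dt.$$
The integrand is uniformly bounded. So the integral is less than $\varepsilon$ for every $\tau\in\Delta$ once the omitted parts are short enough.

**Step 4: exact markers.** Let $J_0$ be the algebraic ideal of $B_\omega$ consisting of the elements that have a bounded representative $(y_n)$ with $\lim_\omega\sup_{\tau\in\Delta}\tau(y_n^*y_n)=0$. Let $J$ be its closure.

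Apply Step 3 to an increasing sequence of finite sets $\mathcal F$ with dense union. We obtain positive contractions $a_1,a_2,a_3\in B_\omega$ with
$$(1-a_1-a_2-a_3)y,\quad a_i\beta(a_i)y,\quad[a_i,y]\ \in J\qquad(y\in B).\tag{5.2}$$

We now use Kirchberg's $\sigma$-ideal argument. Let $C$ be the separable algebra generated by $B$, the $a_i$ and the $\beta(a_i)$. The ideal $C\cap J$ has an approximate unit, quasicentral in $C$, whose members are functions of a strictly positive element that vanish near $0$. These members and their square roots lie in $\operatorname{Ped}(J)\subseteq J_0$.

The $\varepsilon$-test therefore gives a positive contraction $z\in B_\omega\cap C'$ that satisfies the hypothesis of (Q6) and has $(1-z)(C\cap J)=0$.

Put $f_i=(1-z)a_i$. By (5.2), these positive elements commute with $B$, and
$$f_i\beta(f_i)y=(1-z)\,a_i\beta(a_i)y\,(1-\beta(z))=0\qquad(y\in B).$$
Their classes in $F$ are thus $g$-markers. By (5.2) again, their sum in $F$ is $1-z$. With $r$ as in (Q6),
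$$1=(1-z)+r^*(1-z)r.$$
So the $g$-markers generate $F$ as an ideal.

This proves the first assertion of Theorem C. Part (1) follows from Theorem B, since amenability passes from $\alpha$ to $\alpha\otimes\mathrm{id}_{\mathcal Z}$.

### 5.3. The weak tracial Rokhlin property

Assume that $G$ is amenable and that $A$ is unital with traces. The property in [GHV, Definition 2.9] requires the following. For every finite $K\subseteq G$ and $\delta>0$, there are $(K,\delta)$-invariant finite sets $S_1,\dots,S_n$ and pairwise orthogonal positive contractions $f_{l,s}\in F$, for $s\in S_l$, such that:

* the group element $st^{-1}$ carries $f_{l,t}$ to $f_{l,s}$;
* every limit trace vanishes on $1-\sum_{l,s}f_{l,s}$;
* $\tau(f_{l,s})$ is positive and independent of $s$ and of the limit trace $\tau$.

Suppose $\alpha$ is strongly outer. By [DHZ, Theorem 4.3], $G$ has an exact tiling with finitely many $(K,\delta)$-invariant shapes $S_l$. (For finite $G$, use the single tile $G$.) Thus there are sets $C_l\subseteq G$ such that the sets $sC_l$, for $s\in S_l$, partition $G$.

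Let $C(X)\subseteq\ell^\infty(G)$ be the algebra generated by all left translates of the functions $1_{C_l}$. Take $\varphi$ and the measure $\mu=\tau\circ\varphi$ from Proposition 4.4, and put $f_{l,s}=\varphi(1_{sC_l})$.

The measure $\mu$ is invariant, because translates of limit traces are limit traces. After discarding the indices $l$ with $\mu(1_{C_l})=0$, all three conditions hold.

Conversely, assume the weak tracial Rokhlin property. Given $g\ne1$, take $K=\{g^{-1}\}$ and $\delta=1/2$. Some $S_l$ contains a pair $s,gs$. Then $f_{l,s}$ is a $g$-marker on which every limit trace is positive. By (5.1) with $y=1$, the automorphism $\alpha_g$ cannot become inner in the weak closure of any invariant trace. This completes the proof of Theorem C. ∎

## References

[AD] C. Anantharaman-Delaroche, *Systèmes dynamiques non commutatifs et moyennabilité*, Math. Ann. 279 (1987).

[AS] O. Angel, Y. Spinka, *Pairwise optimal coupling of multiple random variables*, arXiv:1903.00632.

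[AW] M. Abért, B. Weiss, *Bernoulli actions are weakly contained in any free action*, Ergodic Theory Dynam. Systems 33 (2013).

[BBSTWW] J. Bosa, N. Brown, Y. Sato, A. Tikuisis, S. White, W. Winter, *Covering dimension of C\*-algebras and 2-coloured classification*, Mem. Amer. Math. Soc. 257 (2019).

[BEW] A. Buss, S. Echterhoff, R. Willett, *Injectivity, crossed products, and amenable group actions*, arXiv:1904.06771.

[CE] A. Ciuperca, G. Elliott, *A remark on invariants for C\*-algebras of stable rank one*, Int. Math. Res. Not. (2008).

[Co] A. Connes, *Outer conjugacy classes of automorphisms of factors*, Ann. Sci. École Norm. Sup. 8 (1975); *Classification of injective factors*, Ann. of Math. 104 (1976).

[DHZ] T. Downarowicz, D. Huczek, G. Zhang, *Tilings of amenable groups*, J. Reine Angew. Math. 747 (2019).

[ERS] G. Elliott, L. Robert, L. Santiago, *The cone of lower semicontinuous traces on a C\*-algebra*, Amer. J. Math. 133 (2011).

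[G1] E. Gardella, *Equivariant $\mathcal Z$-stability for amenable actions*, arXiv:2611.00995.

[G2] E. Gardella, *A classification theorem for amenable, strongly outer actions*, arXiv:2612.11494.

[GH] E. Gardella, I. Hirshberg, *Strongly outer actions of amenable groups on $\mathcal Z$-stable C\*-algebras*, arXiv:1811.00447.

[GHV] E. Gardella, I. Hirshberg, A. Vaccaro, *Strongly outer actions of amenable groups on $\mathcal Z$-stable nuclear C\*-algebras*, J. Math. Pures Appl. 162 (2022).

[Ha] U. Haagerup, *Quasitraces on exact C\*-algebras are traces*, C. R. Math. Acad. Sci. Soc. R. Can. 36 (2014).

[HP] I. Hirshberg, N. C. Phillips, *Values of Rokhlin dimension for actions of compact groups*, arXiv:2306.14474.

[Ki] E. Kirchberg, *Central sequences in C\*-algebras and strongly purely infinite algebras*, Abel Symp. 1, Springer, 2006.

[MS1] H. Matui, Y. Sato, *Strict comparison and $\mathcal Z$-absorption of nuclear C\*-algebras*, Acta Math. 209 (2012).

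[MS2] H. Matui, Y. Sato, *$\mathcal Z$-stability of crossed products by strongly outer actions II*, Amer. J. Math. 136 (2014).

[OAI] OpenAI, *Equivariant Jiang–Su stability for amenable actions in the unital stably finite case*, preprint, October 2026, github.com/openai/math.

[Oc] A. Ocneanu, *Actions of discrete amenable groups on von Neumann algebras*, Lecture Notes in Math. 1138, Springer, 1985.

[OS] N. Ozawa, Y. Suzuki, *On characterizations of amenable C\*-dynamical systems and new examples*, Selecta Math. 27 (2021).

[Oz1] N. Ozawa, *Amenable actions and exactness for discrete groups*, C. R. Acad. Sci. Paris 330 (2000).

[Oz2] N. Ozawa, *Dixmier approximation and symmetric amenability for C\*-algebras*, J. Math. Sci. Univ. Tokyo 20 (2013).

[R] M. Rørdam, *The stable and the real rank of $\mathcal Z$-absorbing C\*-algebras*, Internat. J. Math. 15 (2004).

[SWW] Y. Sato, S. White, W. Winter, *Nuclear dimension and $\mathcal Z$-stability*, Invent. Math. 202 (2015).

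[SWZ] G. Szabó, J. Wu, J. Zacharias, *Rokhlin dimension for actions of residually finite groups*, Ergodic Theory Dynam. Systems 39 (2019).

[Sz1] G. Szabó, *Equivariant Kirchberg–Phillips-type absorption for amenable group actions*, Comm. Math. Phys. 361 (2018).

[Sz2] G. Szabó, *Rokhlin dimension: absorption of model actions*, Anal. PDE 12 (2019).

[Sz3] G. Szabó, *Equivariant property (SI) revisited*, Anal. PDE 14 (2021).

[WZ] W. Winter, J. Zacharias, *Completely positive maps of order zero*, Münster J. Math. 2 (2009).
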